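\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\newtheorem{note}[definition]{Note}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\Box$\par\medskip}

\def\K{\mathbb F}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\W{\mathcal W}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{\bf $q$-Inverting pairs, the free group,\\ and the $q$-tetrahedron algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger matched the finite-dimensional irreducible type 1 modules of the $q$-tetrahedron algebra $\boxtimes_q$ with the $q$-inverting pairs, over an algebraically closed field and for $q$ not a root of unity. We extend their bijection to an isomorphism of categories. The field is arbitrary and the modules need not be irreducible. In diameter $d$ we assume only that $q^{2i}\ne1$ for $1\le i\le d+1$, and this bound is sharp. For $q$ not a root of unity we then show that no nonzero noncommutative Laurent polynomial vanishes on all $q$-inverting pairs; this settles a problem of Ito and Terwilliger in the negative. As consequences we obtain a basis for $\boxtimes_q$, and we show that its finite-dimensional irreducible modules separate its elements.
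\end{abstract}

\section{Introduction}

\noindent We work over an arbitrary field $\K$, with a fixed nonzero $q\in\K$ such that $q^2\ne1$.

\medskip
\noindent The $q$-tetrahedron algebra $\boxtimes_q$ \cite{qtet} is a quantum analog of the tetrahedron Lie algebra \cite{HT}. Its generators $x_{rs}$ are attached to the edges of a tetrahedron. For $\K$ algebraically closed and $q$ not a root of unity, Ito and Terwilliger \cite[Theorems 4.5, 4.6]{qinv} proved that restriction to the opposite edges $x_{02},x_{13}$ gives a bijection, on isomorphism classes, from the finite-dimensional irreducible $\boxtimes_q$-modules of type 1 to the $q$-inverting pairs. The other two pairs of opposite edges satisfy the $q$-Serre relations, and in the Lie algebra all three pairs satisfy the Dolan--Grady relations. This led them to ask for polynomial relations that hold for all $q$-inverting pairs \cite[Problem 9.7]{qinv}.

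\medskip
\noindent The closest later work is the following. Miki \cite{miki} related the finite-dimensional $\boxtimes_q$-modules to modules and $L$-operators for the quantum loop algebra of $\mathfrak{sl}_2$. The evaluation modules are described in \cite{IRT}, and split decompositions for general Hessenberg pairs in \cite{godjali}. Terwilliger \cite[Propositions 5.5, 11.8]{pospart} showed that the four generators $x_{r,r+1}$ generate a subalgebra $\square_q$ which as a vector space is $U_q^+\otimes U_q^+$, where $U_q^+$ is the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. Yang \cite{yang} classified the finite-dimensional irreducible $\square_q$-modules. As far as we know, the problem about polynomial relations has remained open.

\medskip
\noindent In the present paper we strengthen the theorem of Ito and Terwilliger in two ways. First, we remove irreducibility and algebraic closure, and we find the exact condition on $q$. The bijection becomes an isomorphism of categories, between $\boxtimes_q$-modules and what we call {\it balanced pairs}. Secondly, for $q$ not a root of unity we identify the algebra to which one is restricting. It is the group algebra $\A$ of a free group of rank two, and it acts faithfully on the family of all $q$-inverting pairs. Thus the relations sought in \cite{qinv} do not exist. From this we deduce that $\boxtimes_q$ itself acts faithfully on this family, and that $\boxtimes_q\cong U_q^+\otimes U_q^+\otimes\A$ as a vector space.

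\medskip
\noindent The paper is arranged as follows. Section 2 fixes notation for $\boxtimes_q$. In Section 3 we define balanced pairs and state the main results. Theorems \ref{thm:res}, \ref{thm:ext}, \ref{thm:sharp} concern the correspondence and are proved in Sections 4--6. Theorems \ref{thm:free}, \ref{thm:basis} concern relations and are proved in Sections 7--9. Section 10 lists what we leave open.

\section{The algebra $\boxtimes_q$}

\noindent In this section we set up notation for $\boxtimes_q$. Let $\Z_4=\Z/4\Z$, $\nu=q-q^{-1}$ and $[n]_q=(q^n-q^{-n})/\nu$. As in \cite{qtet}, for elements $A,B$ of an algebra we write
\[
A\to B\qquad\mbox{to mean}\qquad qAB-q^{-1}BA=\nu .
\]
We abbreviate $K_r=x_{r,r+2}$ and $S_r=x_{r,r+1}$.

\begin{definition}\rm \cite[Definition 6.1]{qtet}
The $\K$-algebra $\boxtimes_q$ has generators $K_r,S_r$ $(r\in\Z_4)$ and relations
\begin{gather}
K_rK_{r+2}=1,\qquad\qquad K_{r+2}\to S_r\to K_{r+1},\label{eq:r1}\\
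S_r\to S_{r+1},\label{eq:r2}\\
S_r^3S_{r+2}-[3]_qS_r^2S_{r+2}S_r+[3]_qS_rS_{r+2}S_r^2-S_{r+2}S_r^3=0.\label{eq:r3}
\end{gather}
\end{definition}

\noindent The next lemma is clear from the relations.

\begin{lemma}\label{lem:sym}
The algebra $\boxtimes_q$ has an automorphism $\rho$ with $K_r\mapsto K_{r+1}$, $S_r\mapsto S_{r+1}$. For $c\in\Z_4$ it has an antiautomorphism $\tau_c$ with $K_r\mapsto K_{c-r-2}$, $S_r\mapsto S_{c-r-1}$.
\end{lemma}

\begin{definition}\rm
Let $U_q^+$ be the $\K$-algebra with generators $X,Y$, subject to the two relations (\ref{eq:r3}) that hold between $S_0,S_2$. Let $G$ be the free group on $a,b$ and let $\A=\K G$. For $f\in\A$ and invertible elements $A,B$ of an algebra, $f(A,B)$ denotes the image of $f$ under $a\mapsto A$, $b\mapsto B$.
\end{definition}

\section{Balanced pairs}

\noindent In this section we define balanced pairs and state our main results.

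\medskip
\noindent Let $d\ge0$ be an integer such that the scalars $q^{d-2i}$ $(0\le i\le d)$ are distinct. Let $V$ be a finite-dimensional vector space over $\K$. We say that $A\in\End(V)$ has {\it class $d$} if $A$ is diagonalizable and its eigenvalues are among these scalars. In this case put
\[
V_i(A)=\ker(A-q^{d-2i})\quad(0\le i\le d),\qquad F_i(A)=\sum_{h\le i}V_h(A)\quad(i\in\Z),
\]
where $V_i(A)=0$ for $i<0$ and $i>d$. A finite-dimensional $\boxtimes_q$-module has {\it class $d$} if $x_{02}$ and $x_{13}$ act on it with class $d$.

\medskip
\noindent Given $K,K^*\in\End(V)$ of class $d$, we write $K_0,K_1,K_2,K_3$ for $K,K^*,K^{-1},K^{*-1}$, and we put $F^r_i=F_i(K_r)$. A subspace is {\it invariant} if both $K$ and $K^*$ map it into itself. The four inclusions in \cite[Definition 4.1]{qinv} take the form
\begin{equation}\label{eq:inv}
K_{r+1}F^r_i\subseteq F^r_{i+1}\qquad\qquad(r\in\Z_4,\ 0\le i\le d).
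\end{equation}

\begin{definition}\rm \cite[Definition 4.1, Lemma 8.4]{qinv}
Maps $K,K^*$ of class $d$ form a {\it $q$-inverting pair of diameter $d$} if (\ref{eq:inv}) holds, each $q^{d-2i}$ $(0\le i\le d)$ is an eigenvalue of both maps, and the only invariant subspaces are $0$ and $V$.
\end{definition}

\begin{definition}\rm
Let $K,K^*$ have class $d$. For an invariant subspace $W$ define the integers
\[
\mu_r(W)=\sum_{i=0}^d(d-2i)\dim\bigl(W\cap V_i(K_r)\bigr)\qquad\qquad(r\in\Z_4).
\]
We call $K,K^*$ a {\it balanced pair of class $d$} if (\ref{eq:inv}) holds and $\mu_0(W)=\mu_1(W)=0$ for every invariant subspace $W$.
\end{definition}

\begin{note}\rm
If $q$ is not a root of unity, the last condition says that $K$ and $K^*$ have determinant 1 on every invariant subspace. It does not follow from (\ref{eq:inv}); take $d=1$, $V=\K$ and $K=K^*=q$.
\end{note}

\noindent Our hypothesis on $q$ will be
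\begin{equation}\label{eq:H}
q^{2i}\ne1\qquad\qquad(1\le i\le d+1).
\end{equation}

\begin{theorem}\label{thm:res}
Assume (\ref{eq:H}), and let $V$ be a $\boxtimes_q$-module of class $d$. Then:
\begin{enumerate}
\item[{\rm (i)}] $x_{02},x_{13}$ act on $V$ as a balanced pair;
\item[{\rm (ii)}] every subspace of $V$ invariant under $x_{02},x_{13}$ is a submodule;
\item[{\rm (iii)}] every linear map from $V$ to a module of class $d$ that commutes with $x_{02},x_{13}$ is a homomorphism of $\boxtimes_q$-modules;
\item[{\rm (iv)}] $x_{02},x_{13}$ generate the image of $\boxtimes_q$ in $\End(V)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ext}
Assume (\ref{eq:H}), and let $K,K^*$ be a balanced pair of class $d$ on $V$. Then $V$ has exactly one $\boxtimes_q$-module structure in which $x_{02}$ acts as $K$ and $x_{13}$ acts as $K^*$.
\end{theorem}

\begin{remark}\rm
Under (\ref{eq:H}) these theorems give an isomorphism between the following two categories:
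\begin{enumerate}
\item[{\rm (i)}] the $\boxtimes_q$-modules of class $d$;
\item[{\rm (ii)}] the balanced pairs of class $d$, with intertwining maps as morphisms.
\end{enumerate}
By Lemma \ref{lem:irr} the irreducible objects in (ii) are the $q$-inverting pairs of diameter $d,d-2,\ldots$, so the bijection of \cite{qinv} is a special case. If $q$ is not a root of unity and ${\rm char}\,\K\ne2$, then by Lemma \ref{lem:all} we obtain in this way every finite-dimensional $\boxtimes_q$-module, up to direct sums and a change of sign.
\end{remark}

\noindent Since the $q^{d-2i}$ are distinct, (\ref{eq:H}) can fail only if $q^{2d+2}=1$. In that case the correspondence always breaks down.

\begin{theorem}\label{thm:sharp}
Assume that $q^2$ has order $d+1$. Then there is a $q$-inverting pair of diameter $d$ that extends to two nonisomorphic $\boxtimes_q$-module structures.
\end{theorem}

\noindent We turn to relations. The next theorem answers \cite[Problem 9.7]{qinv}. Its hypothesis is necessary, since $q^n=1$ gives the relation $K^n=1$.

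\begin{theorem}\label{thm:free}
Assume that $q$ is not a root of unity. Then for every nonzero $f\in\A$ there is a $q$-inverting pair $K,K^*$ over $\K$ such that $f(K,K^*)\ne0$.
\end{theorem}

\begin{theorem}\label{thm:basis}
Assume that $q$ is not a root of unity. Then:
\begin{enumerate}
\item[{\rm (i)}] the following map is an isomorphism of vector spaces:
\begin{align*}
\psi:\ U_q^+\otimes U_q^+\otimes\A&\longrightarrow\boxtimes_q,\\
u\otimes u'\otimes f&\longmapsto u(x_{01},x_{23})\,u'(x_{12},x_{30})\,f(x_{02},x_{13});
\end{align*}
\item[{\rm (ii)}] every nonzero element of $\boxtimes_q$ has nonzero action on the module attached to some $q$-inverting pair over $\K$.
\end{enumerate}
\end{theorem}

\noindent Thus any basis for $U_q^+$, for instance that of \cite{damiani}, together with the reduced words in $x_{02}^{\pm1},x_{13}^{\pm1}$, yields a basis for $\boxtimes_q$.

\section{Some linear algebra}

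\noindent In this section we collect the linear algebra needed for Theorems \ref{thm:res} and \ref{thm:ext}. The first lemma adapts \cite[Section 11]{qtet} to hypothesis (\ref{eq:H}).

\begin{lemma}\label{lem:weyl}
Assume (\ref{eq:H}), and let $A,B\in\End(V)$. If $A$ has class $d$, then:
\begin{enumerate}
\item[{\rm (i)}] $A\to B$ if and only if $(B-q^{2i-d})V_i(A)\subseteq V_{i+1}(A)$ for all $i$;
\item[{\rm (ii)}] $B\to A$ if and only if $(B-q^{2i-d})V_i(A)\subseteq V_{i-1}(A)$ for all $i$;
\item[{\rm (iii)}] if $BV_i(A)\subseteq V_{i-1}(A)+V_i(A)+V_{i+1}(A)$ for all $i$, then (\ref{eq:r3}) holds with $A,B$ in place of $S_r,S_{r+2}$.
\end{enumerate}
Moreover, if $A\to B$ and one of $A,B$ has class $d$, then both do, and $F_i(B)=F_i(A^{-1})$ for all $i$.
\end{lemma}
\begin{pf}
If $Av=\theta v$ with $\theta\ne0$, then
\begin{equation}\label{eq:fac}
\begin{split}
(qAB-q^{-1}BA-\nu)v&=q(A-q^{-2}\theta)(B-\theta^{-1})v,\\
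(qBA-q^{-1}AB-\nu)v&=-q^{-1}(A-q^{2}\theta)(B-\theta^{-1})v.
\end{split}
\end{equation}
By (\ref{eq:H}), neither of $q^{\pm(d+2)}$ is an eigenvalue of $A$. This gives (i), (ii). The expression in (iii) sends $v$ to $(A-q^2\theta)(A-\theta)(A-q^{-2}\theta)Bv$, which gives (iii).

Now let $A\to B$. If $A$ has class $d$, then by (i) the map $B$ preserves each $F_i(A^{-1})$ and acts on $F_i(A^{-1})/F_{i-1}(A^{-1})$ as $q^{d-2i}$. If $B$ has class $d$, then by (ii) the map $A$ preserves each $F_i(B)$ and acts on $F_i(B)/F_{i-1}(B)$ as $q^{2i-d}$. In each case the scalars are distinct, and the last assertion follows.
\end{pf}

\noindent Let $K,K^*$ have class $d$. We call $F^r,F^{r+1}$ {\it opposite} if $V$ is a direct sum of subspaces $U^r_0,\ldots,U^r_d$, possibly zero, such that
\[
F^r_i=U^r_0+\cdots+U^r_i,\qquad F^{r+1}_{d-i}=U^r_i+\cdots+U^r_d\qquad(0\le i\le d).
\]
Then $U^r_i=F^r_i\cap F^{r+1}_{d-i}$. The subspaces $W_n$ in the next proof come from \cite[Section 8]{qinv}; the integers $\mu_r$ take over the role played there by irreducibility.

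\begin{lemma}\label{lem:opp}
Let $K,K^*$ have class $d$ and satisfy (\ref{eq:inv}). Then the pair is balanced if and only if $F^r,F^{r+1}$ are opposite for all $r\in\Z_4$.
\end{lemma}
\begin{pf}
Fix $r$. Any two finite filtrations of a vector space have a common splitting. So we may write $V=\bigoplus_{i,j=0}^dV_{ij}$, where $F^r_n$ is the sum of the $V_{ij}$ with $i\le n$, and $F^{r+1}_n$ is the sum of those with $j\le n$. By (\ref{eq:inv}) and $K_{r+2}=K_r^{-1}$,
\begin{equation}\label{eq:move}
\begin{split}
(K_{r+1}-q^{d-2j})(F^r_i\cap F^{r+1}_j)&\subseteq F^r_{i+1}\cap F^{r+1}_{j-1},\\
(K_{r+2}-q^{2i-d})(F^r_i\cap F^{r+1}_j)&\subseteq F^r_{i-1}\cap F^{r+1}_{j+1}.
\end{split}
\end{equation}
Hence $W_n=\sum_{i+j\le n}V_{ij}=\sum_{i+j\le n}F^r_i\cap F^{r+1}_j$ is invariant. For invariant $W$ we have $W\cap V_i(K_r)\cong(W\cap F^r_i)/(W\cap F^r_{i-1})$, and likewise for $r+1$. Therefore
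\begin{equation}\label{eq:mu}
\mu_r(W_n)+\mu_{r+1}(W_n)=2\sum_{i+j\le n}(d-i-j)\dim V_{ij}.
\end{equation}
Suppose the pair is balanced. Since $\mu_{r+2}=-\mu_r$, the left side of (\ref{eq:mu}) is zero. Taking $n=d-1$ gives $V_{ij}=0$ for $i+j<d$. Then $n=2d$ gives $V_{ij}=0$ for $i+j>d$. So $F^r,F^{r+1}$ are opposite.

Conversely, suppose they are opposite for all $r$, so that $F^r_i\cap F^{r+1}_j=0$ for $i+j<d$. Let $W$ be invariant. Formula (\ref{eq:mu}) for the restricted pair, with $n=2d$, shows that $\mu_r(W)+\mu_{r+1}(W)\le0$. These four integers add up to zero, so each is zero. Thus $\mu_1(W)\pm\mu_0(W)=0$, and the pair is balanced.
\end{pf}

\begin{lemma}\label{lem:irr}
The irreducible balanced pairs of class $d$ are exactly the $q$-inverting pairs of diameter $d-2e$ for $0\le e\le d/2$.
\end{lemma}
\begin{pf}
Consider a $q$-inverting pair of diameter $d$. Each $W_n$ above is $0$ or $V$, so $i+j$ has a single value on the nonzero $V_{ij}$. Both $i=0$ and $i=d$ occur, so this value is $d$. By Lemma \ref{lem:opp} the pair is balanced. After a shift of indices, a balanced pair of class $d-2e$ is also one of class $d$. This gives one direction.

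Now consider an irreducible balanced pair of class $d$. By Lemma \ref{lem:opp}, $\dim V_i(K_r)=\dim V_{d-i}(K_{r+1})$. Since $V_i(K_{r+2})=V_{d-i}(K_r)$, this dimension is independent of $r$ and unchanged by $i\mapsto d-i$. If $V_{i+1}(K_r)=0$ then $F^r_i$ is invariant by (\ref{eq:inv}). So the $i$ with $V_i(K_r)\ne0$ form an interval $e\le i\le d-e$, as required.
\end{pf}

\section{From $\boxtimes_q$-modules to balanced pairs and back}

\noindent In this section we prove Theorems \ref{thm:res} and \ref{thm:ext}. The maps $S_r$ will be the split operators of \cite[Section 8]{qinv}.

\begin{proposition}\label{prop:core}
Assume (\ref{eq:H}). For $K,K^*$ of class $d$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] the pair $K,K^*$ is balanced;
\item[{\rm (ii)}] there exist $S_r\in\End(V)$ $(r\in\Z_4)$ such that $K_{r+2}\to S_r\to K_{r+1}$.
\end{enumerate}
In this case $S_r$ must act on $U^r_i$ as $q^{d-2i}$, and (\ref{eq:r2}), (\ref{eq:r3}) hold.
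\end{proposition}
\begin{pf}
Assume (ii). By Lemma \ref{lem:weyl} the map $S_r$ has class $d$, with $F_i(S_r)=F^r_i$ and $F_i(S_r^{-1})=F^{r+1}_i$. So $F^r,F^{r+1}$ are opposite and $V_i(S_r)=U^r_i$. Lemma \ref{lem:weyl}(i) applied to $S_r\to K_{r+1}$ gives (\ref{eq:inv}). Now (i) follows from Lemma \ref{lem:opp}.

Assume (i). By Lemma \ref{lem:opp} we may define $S_r$ to be $q^{d-2i}$ on $U^r_i$. Then (ii) follows from (\ref{eq:move}) with $j=d-i$ and Lemma \ref{lem:weyl}(i),(ii).

It remains to verify (\ref{eq:r2}), (\ref{eq:r3}). By (ii) and Lemma \ref{lem:weyl}, the map $S_r$ changes the index of an eigenspace of $K_{r+1}^{\pm1}$ or $K_{r+2}^{\pm1}$ by at most one. So $S_rF^s_i\subseteq F^s_{i+1}$ for all $r,s,i$. Consequently
\[
S_{r+2}U^r_i\subseteq F^r_{i+1}\cap F^{r+1}_{d-i+1}=U^r_{i-1}+U^r_i+U^r_{i+1},
\]
and (\ref{eq:r3}) holds by Lemma \ref{lem:weyl}(iii). Since $F^{r+1}_{d-i}=F_{d-i}(S_{r+1})$, we also have
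\[
(S_{r+1}-q^{2i-d})U^r_i\subseteq F^r_{i+1}\cap F^{r+1}_{d-i-1}=U^r_{i+1},
\]
and (\ref{eq:r2}) holds by Lemma \ref{lem:weyl}(i).
\end{pf}

\begin{pf}[Proof of Theorems \ref{thm:res} and \ref{thm:ext}]
Theorem \ref{thm:ext} and Theorem \ref{thm:res}(i) are contained in Proposition \ref{prop:core}. The restriction of a balanced pair to an invariant subspace $W$ is balanced. So $W=\sum_iW\cap U^r_i$ by Lemma \ref{lem:opp}, whence $S_rW\subseteq W$. This proves (ii). A map as in (iii) respects each $F^r_i$, hence each $U^r_i$, and so it commutes with $S_r$. For (iv), view $\End(V)$ as a module of class $d$ under left multiplication. The subalgebra generated by $K,K^*$ is an invariant subspace containing 1. By (ii) it contains the image of $\boxtimes_q$.
\end{pf}

\begin{lemma}\label{lem:all}
Assume that $q$ is not a root of unity and ${\rm char}\,\K\ne2$. Then every finite-dimensional $\boxtimes_q$-module is a direct sum of submodules, each of which has class $d$ for some $d$, possibly after all generators are multiplied by $-1$.
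\end{lemma}
\begin{pf}
The relations $K_{r+2}\to S_r\to S_{r+1}\to K_{r+2}$ give an action of $U_q(\mathfrak{sl}_2)$ with Cartan generator $K_{r+2}$ \cite[Theorem 2.1]{ITW}. So each $K_r$ is diagonalizable with eigenvalues in $\pm q^{\Z}$ \cite[Proposition 2.3]{jantzen}. Let $C$ be a coset of $q^{2\Z}$ in $\pm q^{\Z}$; note that $C^{-1}=C$. Let $V_C(A)$ be the sum of the generalized eigenspaces of $A$ for eigenvalues in $C$. By (\ref{eq:fac}), the map $S_r$ preserves $V_C(K_{r+2})$ and $V_C(K_{r+1})$, and it is triangular on each with eigenvalues in $C$. So both spaces equal $V_C(S_r)$. Thus $V_C$ is the same for all eight generators, and the four spaces $V_C$ are the required summands.
\end{pf}

\section{The case $q^{2d+2}=1$}

\noindent In this section we show that (\ref{eq:H}) cannot be weakened.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:sharp}]
Let $V$ have a basis $v_i$ indexed by the integers modulo $d+1$. Put $Kv_i=q^{d-2i}v_i$ and $K^*v_i=q^dv_{i+1}$. The vectors $v^*_j=\sum_iq^{2ij}v_i$ satisfy $K^*v^*_j=q^{d-2j}v^*_j$ and $Kv^*_j=q^dv^*_{j-1}$. So $K,K^*$ is a $q$-inverting pair of diameter $d$. Moreover $K_rK_{r+1}=q^{-2}K_{r+1}K_r$ for all $r$. Choose scalars $c_r$ $(r\in\Z_4)$ with $c_rc_{r+1}=q^{-2}$, and put
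\[
S_r=K_r+K_{r+3}+c_rK_rK_{r+3}.
\]
Expanding, we get (\ref{eq:r1}) and
\[
qS_rS_{r+1}-q^{-1}S_{r+1}S_r=\nu+\nu(1-q^2c_rc_{r+1})K_r^2=\nu .
\]
Let $L,R$ be left and right multiplication by $S_r$, and let $Q=(L-q^2R)(L-q^{-2}R)$. Relation (\ref{eq:r3}) says that $(L-R)Q$ kills $S_{r+2}$. By (\ref{eq:r1}), the operator $Q$ sends both $K_{r+1}$ and $K_{r+2}$ to the scalar $(1-q^2)(1-q^{-2})$, and
\[
(L-R)(K_{r+2}K_{r+1})=(1-q^2)(K_{r+1}-K_{r+2}).
\]
So $(L-R)Q$ kills each of the three terms of $S_{r+2}$, and we have a $\boxtimes_q$-module. The choices $c_0=1$ and $c_0=q^2$ give different maps $S_0$. Only scalars commute with both $K$ and $K^*$, so the two modules are not isomorphic.
\end{pf}

\section{Doubling a module}

\noindent From now on $q$ is not a root of unity; in particular $\K$ is infinite. In this section we construct an action of $\boxtimes_q$ on $W\oplus W$ from an action on $W$. The construction is modeled on the familiar tensor product with a two-dimensional evaluation module; compare \cite{miki}. What matters for us is that the new $K,K^*$ are given by Laurent polynomials in the old ones.

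\begin{definition}\rm
Let $\kappa=\diag(q,q^{-1})$. For a matrix $k=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ over $\K$ that is conjugate to $\kappa$, define a homomorphism $\Delta_k:\A\to M_2(\A)$ by
\[
\Delta_k(a)=\begin{pmatrix}qa&0\\0&q^{-1}a\end{pmatrix},\qquad
\Delta_k(b)=\begin{pmatrix}\alpha b&\beta b^2\\ \gamma&\delta b\end{pmatrix}=D(bk)D^{-1},
\]
where $D=\diag(1,b^{-1})$. For $t\in\K\setminus\{0,1,-1\}$ let $g(t)=\left(\begin{smallmatrix}t&1\\1&t\end{smallmatrix}\right)$ and
\[
k(t)=g(t)\kappa g(t)^{-1}=\frac1{t^2-1}\begin{pmatrix}qt^2-q^{-1}&-\nu t\\ \nu t&q^{-1}t^2-q\end{pmatrix}.
\]
\end{definition}

\begin{lemma}\label{lem:double}
Let $W$ be a $\boxtimes_q$-module of class $d$. Then $W\oplus W$ is a module $W(t)$ of class $d+1$, on which $K_0,K_1$ act as the matrices $\hat K_0,\hat K_1$ obtained from $\Delta_{k(t)}(a),\Delta_{k(t)}(b)$ by setting $a=K_0$, $b=K_1$, and on which the $S_r$ act as
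\begin{align*}
\hat S_0&=\begin{pmatrix}qS_0&-\nu t\\0&q^{-1}S_0\end{pmatrix},&
\hat S_1&=\begin{pmatrix}qS_1&0\\ \nu/t&q^{-1}S_1\end{pmatrix},\\
\hat S_2&=\begin{pmatrix}q^{-1}S_2&0\\-\nu t&qS_2\end{pmatrix},&
\hat S_3&=\begin{pmatrix}q^{-1}S_3&\nu/t\\0&qS_3\end{pmatrix}.
\end{align*}
\end{lemma}
\begin{pf}
The maps $\hat K_0,\hat K_1$ are conjugate to $\kappa\otimes K_0$, $\kappa\otimes K_1$, so they have class $d+1$. Their inverses are
\[
\hat K_2=\begin{pmatrix}q^{-1}K_2&0\\0&qK_2\end{pmatrix},\qquad
\hat K_3=\begin{pmatrix}\delta K_3&-\beta\\-\gamma K_3^2&\alpha K_3\end{pmatrix}.
\]
By Proposition \ref{prop:core} it is enough to show that $\hat K_{r+2}\to\hat S_r\to\hat K_{r+1}$, and we do so in $M_2(\boxtimes_q)$. The relation $\hat K_2\to\hat S_0$ is immediate. From $S_0\to K_1$ we get $q^2S_0K_1^2-q^{-2}K_1^2S_0=\nu[2]_qK_1$, and so
\[
q\hat S_0\hat K_1-q^{-1}\hat K_1\hat S_0=\nu\begin{pmatrix}q(\alpha-t\gamma)&([2]_q\beta-tq\delta+tq^{-1}\alpha)K_1\\0&q^{-1}(\delta+t\gamma)\end{pmatrix}.
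\]
For $k=k(t)$ the last matrix is the identity. This settles $r=0$.

Applying $\tau_0$ to all entries and exchanging the two diagonal entries is an antiautomorphism of $M_2(\boxtimes_q)$. It sends $\hat K_2,\hat S_0,\hat K_1$ to the matrices $\hat K_0,\hat S_3,\hat K_1$ with parameter $-1/t$. This settles $r=3$. Applying $\rho^2$ to all entries and exchanging both the rows and the columns is an automorphism. Since $\gamma=-\beta$, it sends $\hat K_r,\hat S_r$ to $\hat K_{r+2},\hat S_{r+2}$. This settles $r=1,2$.
\end{pf}

\begin{definition}\rm
Let $\W$ be the family of nonzero $\boxtimes_q$-modules $W$ that have class $d$ for some $d$, and for which $\boxtimes_q\to\End(W)$ is onto. Let $I$ be the ideal of all $f\in\A$ such that $f(K_0,K_1)$ vanishes on every $W\in\W$.
\end{definition}

\noindent Each $W\in\W$ comes from a $q$-inverting pair, by Theorem \ref{thm:res} and Lemma \ref{lem:irr}. So Theorem \ref{thm:free} will follow once we show that $I=0$. The family $\W$ contains the one-dimensional module on which all generators act as 1. It is closed under twisting by $\rho$, and under passing to the dual space by means of $\tau_3$.

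\begin{lemma}\label{lem:generic}
If $W\in\W$, then $W(t)\in\W$ for all but finitely many $t$.
\end{lemma}
\begin{pf}
Write $e_{ij}$ for the $2\times2$ matrix units. The maps $t^{-1}\hat S_0$, $t^{-1}\hat S_2$, $\hat K_0$, $\hat K_1$ are rational in $t$. Their values at $t=\infty$ are $-\nu e_{12}$, $-\nu e_{21}$, $\kappa\otimes K_0$, $\kappa\otimes K_1$, and these generate $\End(W\oplus W)$ by Theorem \ref{thm:res}(iv). Choose words in the four maps whose values at $\infty$ form a basis. The determinant of their coordinates is a nonzero rational function of $t$.
\end{pf}

\noindent We grade $\A$ by $\Z^2$, with $a,b$ of degrees $(1,0),(0,1)$. Let $\tau$ be the antiautomorphism of $\A$ that exchanges $a$ and $b$.

\begin{lemma}\label{lem:stable}
We have $\tau(I)=I$, and $\Delta_k(I)\subseteq M_2(I)$ for every $k$ conjugate to $\kappa$. Moreover the ideal $I$ is homogeneous.
\end{lemma}
\begin{pf}
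The first assertion holds because $\tau_3$ exchanges $K_0,K_1$. Let $f\in I$ and $W\in\W$. The action of $\Delta_{g\kappa g^{-1}}(f)$ on $W\oplus W$ is a regular function of $g\in{\rm GL}_2$. By Lemma \ref{lem:generic} it vanishes at $g(t)$ for almost all $t$. Replacing $g$ by $hgh'$, with $h,h'$ invertible and diagonal, conjugates it by $h$. Over the algebraic closure of $\K$, every invertible matrix with nonzero entries has the form $hg(t)h'$. Since $\K$ is infinite, the function vanishes identically. This proves the second assertion. Taking $k=\kappa^{\pm1}$ and the $(1,1)$ entry, we get $f(qa,q^{\pm1}b)\in I$. These two substitutions act in degree $(n,m)$ as $q^{n\pm m}$, so they separate the degrees.
\end{pf}

\section{The relations of a $q$-inverting pair}

\noindent In this section we prove Theorem \ref{thm:free}. Put
\[
z=qab-q^{-1}ba,
\]
and let $\cZ$ be the two-sided ideal of $\A$ generated by $z$. We filter $\A$ by the powers of $\cZ$ and encode the leading term of an element of $I$ by a commutative Laurent polynomial. We show that this polynomial vanishes at one point, and then we use the maps $\Delta_k$ to show that it vanishes everywhere. The first lemma rests on the embedding of Magnus \cite{magnus}.

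\begin{lemma}\label{lem:magnus}
We have $\bigcap_\ell\cZ^\ell=0$.
\end{lemma}
\begin{pf}
The quotient $\A/\cZ$ is a quantum torus, with basis $a^nb^m$ $(n,m\in\Z)$. Each $y$ in the commutator subgroup $G'$ is congruent modulo $\cZ$ to a nonzero scalar $\chi(y)$. Let $\omega=\cZ\cap\K G'$ be the kernel of $\chi:\K G'\to\K$. It is stable under conjugation by $G$, so $\cZ^\ell=\bigoplus_{n,m}\omega^\ell a^nb^m$. The group $G'$ is free, say on elements $y_i$. Map $\K G'$ to the power series in noncommuting variables $X_i$ by $y_i\mapsto\chi(y_i)(1+X_i)$. The image of $\omega^\ell$ has no terms of degree less than $\ell$, so it suffices to show that the map is injective.

In the support of a nonzero element choose a reduced word $y_{i_1}^{m_1}\cdots y_{i_n}^{m_n}$, with adjacent indices distinct and exponents nonzero, such that $n$ is maximal. The monomials $X_{i_1}^{e_1}\cdots X_{i_n}^{e_n}$ with all $e_j\ge1$ arise only from words with the same sequence of indices. They cannot all cancel, because the series $(1+X)^m-1$ $(m\ne0)$ are linearly independent.
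\end{pf}

\noindent Let $\mathcal R$ be the skew Laurent polynomial ring in $a$ over the rational function field $\K(w)$, with $aw=q^{-2}wa$. Define a homomorphism $\pi:\A\to\mathcal R$ by $\pi(a)=a$ and $\pi(b)=a^{-1}(1-w)$. Then $\pi(z)=\nu$.

\begin{lemma}\label{lem:pi}
We have $\pi(I)=0$.
\end{lemma}
\begin{pf}
Define matrices by $a_0=b_0=1$ and
\[
a_{N+1}=\begin{pmatrix}qa_N&0\\0&q^{-1}a_N\end{pmatrix},\qquad
b_{N+1}=\begin{pmatrix}q^{-1}b_N&0\\1&qb_N\end{pmatrix}.
\]
By Lemma \ref{lem:stable} and induction, $f(a_N,b_N)=0$ for all $f\in I$. The matrices $c_N=b_N-a_N^{-1}$ obey the same recursion as the $b_N$, with $c_0=0$. By induction $a_Nc_N=q^{-2}c_Na_N$. Also $c_N^N\ne0$, since the lower left block of $c_{N+1}^{N+1}$ is $[N+1]_qc_N^N$. Put $w_N=1-a_Nb_N=-a_Nc_N$. Then $a_N$ has class $N$, the matrix $w_N$ maps $V_i(a_N)$ into $V_{i+1}(a_N)$, and $w_N^N\ne0$. So the image of $w_N^m$ has nonzero intersection with $V_i(a_N)$ for $m\le i\le N$.

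Let $f\in I$. The coefficients of $\pi(f)$ are regular at $w=0$, so we may expand $\pi(f)=\sum_{m\ge0}p_m(a)w^m$ with Laurent polynomials $p_m$. Since $w_N$ is nilpotent we may substitute $a_N,w_N$, and we get $\sum_mp_m(a_N)w_N^m=f(a_N,b_N)=0$. The $m$th term maps $V_i(a_N)$ into $V_{i+m}(a_N)$, so each term is zero. Thus $p_m$ has at least $N-m+1$ nonzero roots, for every $N\ge m$. Hence $p_m=0$.
\end{pf}

\begin{definition}\rm
For $n,m\in\Z$ put $z_{n,m}=a^nb^mzb^{-m}a^{-n}$. For $\ell\ge0$ let $\mathcal P_\ell$ be the ring of Laurent polynomials in the commuting variables ${\bf u}=(u_1,\ldots,u_\ell)$ and ${\bf v}=(v_1,\ldots,v_\ell)$. Define a linear map $\phi:\mathcal P_\ell\to\cZ^\ell$ by
\[
\phi(u_1^{n_1}v_1^{m_1}\cdots u_\ell^{n_\ell}v_\ell^{m_\ell})=z_{n_1,m_1}\cdots z_{n_\ell,m_\ell}.
\]
Let $J_\ell$ be the space of all $P\in\mathcal P_\ell$ such that $\phi(P)\in I+\cZ^{\ell+1}$.
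\end{definition}

\noindent Each $\phi(P)$ is homogeneous of degree $(\ell,\ell)$. An element $y\in G$ of degree $(n,m)$ is a nonzero multiple of $a^nb^m$ modulo $\cZ$. So $yzy^{-1}\equiv z_{n,m}$ modulo $\cZ^2$, and therefore
\begin{equation}\label{eq:span}
\cZ^\ell=\sum_{n,m}\phi(\mathcal P_\ell)a^nb^m+\cZ^{\ell+1}.
\end{equation}

\noindent Let $\sigma_i$ be the operator on $\mathcal P_\ell$ that replaces $v_i$ by $q^2v_i$. For $s\in\K$ define matrices of operators
\[
L_i(s)=\begin{pmatrix}q^2-sv_i&s(v_i-1)\sigma_i\\(q^2-q^{-2}v_i)\sigma_i^{-1}&q^{-2}v_i-s\end{pmatrix},\qquad T(s)=L_1(s)\cdots L_\ell(s).
\]
These do not involve the variables $\bf u$. We write ${\bf 1}=(1,\ldots,1)$.

\begin{lemma}\label{lem:J}
For $P({\bf u};{\bf v})\in J_\ell$ the following hold:
\begin{enumerate}
\item[{\rm (i)}] $P({\bf 1};{\bf 1})=0$;
\item[{\rm (ii)}] $P(v_\ell^{-1},\ldots,v_1^{-1};u_\ell^{-1},\ldots,u_1^{-1})\in J_\ell$;
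\item[{\rm (iii)}] $T_{21}(s)P\in J_\ell$ for all $s\ne1$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Write $\phi(P)=f+f'$ with $f\in I$ and $f'\in\cZ^{\ell+1}$. Both ideals are homogeneous, so we may assume that $f'$ has degree $(\ell,\ell)$. Then $f'$ is a combination of products $y_0zy_1\cdots zy_{\ell+1}$ with $y_i\in G$, in which the exponents of $b$ in the $y_i$ add up to $-1$. Filter $\mathcal R$ by the degree in $w$ of the coefficients. The images of $a^{\pm1}$ and $z$ have degree 0, and the image of $b^{\pm1}$ has degree $\pm1$. So $\pi(f')$ has degree at most $-1$. But $\pi(f')=\pi(\phi(P))=\nu^\ell P({\bf 1};{\bf 1})$ by Lemma \ref{lem:pi}. This scalar must be zero.

(ii) We have $\tau(z)=z$, and so $\tau(z_{n,m})\equiv z_{-m,-n}$ modulo $\cZ^2$. Now use $\tau(I)=I$.

(iii) Let $g=\left(\begin{smallmatrix}1&-s\\-1&1\end{smallmatrix}\right)$ and $k=g\kappa g^{-1}$, and put $\Delta'(f)=D^{-1}\Delta_k(f)D$. Then $\Delta'(a)=\diag(qa,q^{-1}bab^{-1})$ and $\Delta'(b)=bk$. Multiplying out gives
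\[
\Delta'(z)=qz\,e_{11}k+q^{-1}bzb^{-1}\,ke_{22}.
\]
By this and Lemma \ref{lem:stable}, the map $\Delta'$ sends $I+\cZ^{\ell+1}$ into $M_2(I+\cZ^{\ell+1})$. Modulo $\cZ$ the matrix $\Delta'(a)$ is $qa$ times the identity. So modulo $\cZ^2$ the matrix $(1-s)g^{-1}\Delta'(z_{n,m})g$ is congruent to
\[
\kappa^m\left(z_{n,m}\begin{pmatrix}q^2&-s\\q^2&-s\end{pmatrix}+z_{n,m+1}\begin{pmatrix}-s&s\\-q^{-2}&q^{-2}\end{pmatrix}\right)\kappa^{-m}.
\]
This is $\phi(L_1(s)u_1^nv_1^m)$, with $\phi:\mathcal P_1\to\cZ$ applied entrywise. Multiplying $\ell$ such congruences, we get
\[
(1-s)^\ell g^{-1}\Delta'(\phi(P))g\equiv\phi(T(s)P)\pmod{\cZ^{\ell+1}}.
\]
The $(2,1)$ entry gives (iii).
\end{pf}

\noindent The induction in the next proof follows the standard argument for the irreducibility of tensor products of Yangian modules; see \cite[Section 3.3]{molev}.

\begin{lemma}\label{lem:vac}
Let $H$ be a space of Laurent polynomials in $\bf v$ that is stable under $T_{21}(s)$ for all $s\ne1$. If every element of $H$ vanishes at $\bf 1$, then $H=0$.
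\end{lemma}
\begin{pf}
Let $\mathbb N=\{0,1,\ldots\}$. Setting $v_i=q^{-2j_i}$ embeds the Laurent polynomials in the space of functions on $\mathbb N^\ell$. The entries of $L=L_i(s)$ act on this space through the variable $j=j_i$:
\begin{align*}
(L_{11}f)(j)&=(q^2-sq^{-2j})f(j),&(L_{12}f)(j)&=s(q^{-2j}-1)f(j-1),\\
(L_{21}f)(j)&=(q^2-q^{-2j-2})f(j+1),&(L_{22}f)(j)&=(q^{-2j-2}-s)f(j).
\end{align*}
Here $(L_{12}f)(0)=0$. Call $j_1+\cdots+j_\ell$ the {\it level} of a point. The values of $T_{21}(s)f$ on level $e-1$ depend only on the values of $f$ on level $e$.

Suppose $H\ne0$. Let $e$ be the least level on which some element of $H$ is nonzero; by hypothesis $e\ge1$. Restricting that element to level $e$ gives a nonzero function that is killed by $T_{21}(s)$ for all $s\ne1$. This contradicts the following claim.

\medskip
\noindent{\it If $f\ne0$ is supported on level $e$, and $T_{21}(s)f=0$ for infinitely many $s$, then $e=0$.}

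\medskip
\noindent We prove the claim by induction on $\ell$, the case $\ell=0$ being trivial. The equation $T_{21}(s)f=0$ is polynomial in $s$, so it holds for all $s$. Write $T=L_1T'$, and let $f_j$ be the function on $\mathbb N^{\ell-1}$ obtained by setting $j_1=j$. Then
\begin{equation}\label{eq:rec}
(q^2-q^{-2j-2})T'_{11}(s)f_{j+1}+(q^{-2j-2}-s)T'_{21}(s)f_j=0\qquad(j\ge0).
\end{equation}
Let $m$ be maximal with $f_m\ne0$. By (\ref{eq:rec}) at $j=m$ and induction, $f_m$ is supported at the origin. So $m=e$. The $(2,1)$ entry of each $L_i$ $(i\ge2)$ kills $f_m$, and hence $T'_{11}(s)f_m=(q^2-s)^{\ell-1}f_m$. If $m\ge1$, then (\ref{eq:rec}) at $j=m-1$ and $s=q^{-2m}$ reads $(q^2-q^{-2m})^\ell f_m=0$. This is impossible, as $q$ is not a root of unity. So $e=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:free}]
We first show that $J_\ell=0$. By Lemma \ref{lem:J}(i),(iii), Lemma \ref{lem:vac} applies to the space $\{P({\bf 1};{\bf v})\mid P\in J_\ell\}$. So $P({\bf 1};{\bf v})=0$ for all $P\in J_\ell$. By Lemma \ref{lem:J}(ii), also $P({\bf u};{\bf 1})=0$ for all $P\in J_\ell$. Now for any ${\bf c}\in(\K\setminus\{0\})^\ell$, Lemma \ref{lem:vac} applies to the space $\{P({\bf c};{\bf v})\mid P\in J_\ell\}$. Since $\K$ is infinite, $J_\ell=0$.

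Suppose $I\ne0$, and choose a nonzero homogeneous $f\in I$. By Lemma \ref{lem:magnus} there is an $\ell\ge0$ with $f\in\cZ^\ell$ and $f\notin\cZ^{\ell+1}$. After multiplying by an element of $G$, we may assume that $f$ has degree $(\ell,\ell)$. By (\ref{eq:span}) we have $f\equiv\phi(P)$ modulo $\cZ^{\ell+1}$ for some $P$. Then $P\in J_\ell=0$, so $f\in\cZ^{\ell+1}$, a contradiction. Therefore $I=0$.
\end{pf}

\section{A basis for $\boxtimes_q$}

\noindent In this section we deduce Theorem \ref{thm:basis} from $I=0$. We need one known fact about $U_q^+$, which we grade by word length. For a word in $X,Y$, let $\partial_X$ delete an occurrence of $X$ and multiply by $q^{2(i-j)}$, where $i$ and $j$ count the letters $X$ and $Y$ to its left; then sum over all occurrences. Define $\partial_Y$ by exchanging the roles of $X,Y$. Iterating these maps gives the coefficients of the $q$-shuffle map, whose kernel is the ideal of $q$-Serre relations by a theorem of Rosso. We use that theorem in the following form.

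\begin{lemma}\label{lem:rosso}
{\rm (\cite[Theorem 15]{rosso}; see also \cite[Section 6]{PT})}
The maps $\partial_X,\partial_Y$ induce linear maps on $U_q^+$, and the intersection of their kernels is $\K1$.
\end{lemma}

\noindent Let $\mathcal B=U_q^+\otimes U_q^+\otimes\A$. By the {\it degree} of an element of $\mathcal B$ we mean its degree in the first factor. Let $\mathcal N$ be the space of all $\xi\in\mathcal B$ such that $\psi(\xi)$ vanishes on every $W\in\W$.

\begin{lemma}\label{lem:lower}
If $\xi\in\mathcal N$ has degree $n\ge1$, then $\mathcal N$ contains a nonzero $\xi'$ of degree $n-1$. If $\xi\in U_q^+\otimes1\otimes\A$, then $\xi'$ can be taken in this subspace.
\end{lemma}
\begin{pf}
Write $\xi$ as a combination of tensors $u\otimes u'\otimes y$, where $u,u'$ are words, $u$ has length at most $n$, and $y\in G$. Substitute the matrices of Lemma \ref{lem:double} into each factor, and multiply the three results in order. We get a $2\times2$ matrix with entries in $\K(t)\otimes\mathcal B$, which describes the action of $\psi(\xi)$ on $W(t)$. By Lemma \ref{lem:generic} its entries act as zero on each $W\in\W$, identically in $t$. Expand these entries as Laurent series in $t^{-1}$; then all coefficients lie in $\mathcal N$.

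The matrix $u(\hat S_0,\hat S_2)$ is a polynomial in $t$, in which the coefficient of $t^j$ has degree at most $n-j$. The matrices $\hat S_1,\hat S_3,\hat K_r$ are regular at $t=\infty$. Their values there are diagonal, with entries $q^{\pm1}$ times the corresponding generator. So the coefficient of $t^1$ in the $(1,2)$ entry of the product has degree at most $n-1$. Its component of degree $n-1$ comes from using the entry $-\nu t$ of $\hat S_0$ once, and diagonal entries everywhere else. This component is the image of $-\nu(\partial_X\otimes1\otimes1)\xi_n$ under a linear bijection of $\mathcal B$ that rescales the generators by powers of $q$; here $\xi_n$ is the component of $\xi$ of degree $n$. The same holds for the $(2,1)$ entry and $\partial_Y$. By Lemma \ref{lem:rosso} one of the two components is nonzero. The corresponding coefficient is the required $\xi'$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:basis}]
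Let $B_0,B_1,B_2$ be the subalgebras of $\boxtimes_q$ generated by $S_0,S_2$, by $S_1,S_3$, and by the $K_r$. By (\ref{eq:r1}) we have $K_sS_r\in\K S_rK_s+B_2$ for all $r,s$, so $B_2S_r\subseteq S_rB_2+B_2$. By (\ref{eq:r2}) we have $B_1S_r\subseteq S_rB_1+B_1$ for $r=0,2$. Hence $B_0B_1B_2$ is closed under right multiplication by the generators, and $\psi$ is onto.

It remains to show that $\mathcal N=0$, for this gives both (i) and (ii). Suppose $\mathcal N\ne0$. By Lemma \ref{lem:lower} it contains a nonzero element $\sum_i1\otimes u_i\otimes f_i$. Applying $\rho^{-1}$, we see that it contains the nonzero element $\sum_iu_i\otimes1\otimes f_i(b^{-1},a)$. By Lemma \ref{lem:lower} again, it contains $1\otimes1\otimes f$ for some nonzero $f\in\A$. Then $f\in I$, contrary to $I=0$.
\end{pf}

\section{Directions for further research}

\noindent We end with three questions that our results do not settle. We have kept one hypothesis of \cite{qinv}, namely the form of the eigenvalues of $K,K^*$. It cannot simply be omitted, since for $d=1$ the inclusions (\ref{eq:inv}) say nothing.

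\begin{problem}\rm
Let $K,K^*$ be an irreducible pair of invertible diagonalizable maps, each with $d+1$ eigenspaces, such that (\ref{eq:inv}) holds for some orderings of these eigenspaces. For large $d$ and $\K$ algebraically closed, must suitable scalar multiples of $K,K^*$ form a $q$-inverting pair for some $q$?
\end{problem}

\begin{problem}\rm
Decide whether Theorem \ref{thm:basis}(i) remains true when $q$ is a root of unity.
\end{problem}

\noindent The $q$-inverting pairs of diameter at most $d$ do satisfy common relations. By Theorem \ref{thm:free}, the length of the words needed to write one down tends to infinity with $d$.

\begin{problem}\rm
Determine how fast this length grows.
\end{problem}

\end{document}
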